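\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\newcommand{\gf}{\mathrm{GF}}

\title{Short Proofs for Two Families of Quaternary Legendre Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jedwab and Pender constructed quaternary Legendre pairs of length $(q-1)/2$,
where $q\equiv1\pmod4$ is a prime power, and of length $2p$, where $p$ is an
odd prime and $2p-1$ is a prime power. We give short, self-contained proofs of
both results. The first reduces to a change of variable. The second is obtained
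from one perfect sequence and the identity $(1+X^p)(1-X^p)=0$ modulo $X^{2p}-1$.

\medskip\noindent\textbf{Keywords.} Quaternary Legendre pairs; perfect
sequences; quadratic character.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two sequences of length $N$ over $\{\pm1,\pm i\}$ form a Legendre pair when
their periodic autocorrelations add up to $-2$ at each nonzero shift. Binary
pairs, which go back to Szekeres~\cite{Sz}, are a classical source of Hadamard
matrices and exist only for odd~$N$~\cite{FGS}. Kotsireas and
Winterhof~\cite{KW} introduced the quaternary version, showed that it yields a
quaternary Hadamard matrix of order $2N+2$, and proposed the following.

\begin{conjecture}[Kotsireas and Winterhof~\cite{KW}]\label{conj}
Every even positive integer is the length of a quaternary Legendre pair.
\end{conjecture}

The known general results towards this conjecture are the two main theorems
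of~\cite{JP}. Our purpose is to prove them more simply.

\begin{theorem}\label{thm:1}
Let $N=(q-1)/2$, where $q$ is an odd prime power.
\begin{enumerate}[(i)]
\item \emph{(Szekeres~\cite{Sz}).} For $q\equiv3\pmod4$, a binary Legendre pair
of length $N$ exists.
\item \emph{(Jedwab and Pender~\cite{JP}).} For $q\equiv1\pmod4$, a quaternary
Legendre pair $(a,b)$ of length $N$ exists in which $a_0=i$ and all other
entries of $a$ and $b$ are $\pm1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Jedwab and Pender~\cite{JP}]\label{thm:2}
If $p$ is an odd prime and $2p-1$ is a prime power, then some quaternary
sequence $a$ and binary sequence $b$ of length $2p$ form a Legendre pair.
\end{theorem}

The main simplification concerns Theorem~\ref{thm:2}. The proof in~\cite{JP}
uses the Gray map to pass to an amicable set of binary sequences. It derives a
symmetric complementary pair, due to Goethals and Seidel~\cite{GS}, from the
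eigenvalues and orbits of two $2\times2$ matrices, and then computes the
autocorrelations of three doubled sequences case by case. We need none of these
steps. We replace the complementary pair by a single classical perfect sequence,
whose autocorrelation takes one line to evaluate. The Legendre pair is then
given by a closed formula and is checked by one polynomial identity, with no
appeal to symmetry or cross-correlations.

For Theorem~\ref{thm:1}, whose proof in~\cite{JP} is already short, the gain is
smaller. We keep the same sequences and the same cancellation of two exceptional
terms, and replace the quoted two-factor character sum by a substitution.
Throughout, the only character sum we rely on is the count of squares and
non-squares in a finite field. The later papers known to us~\cite{KLW,Leb,Ver}
quote both theorems without giving other proofs.

Section~\ref{sec:background} fixes notation. Theorem~\ref{thm:1} is proved in
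Section~\ref{sec:first} and Theorem~\ref{thm:2} in Section~\ref{sec:second},
which closes with the sources of its ingredients. Section~\ref{sec:open} records
the present state of Conjecture~\ref{conj}.

\section{Background}\label{sec:background}

\subsection*{The Quadratic Character}

For an odd prime power $q$ and a primitive element $g$ of $\gf(q)$, the
quadratic character is given by $\chi(0)=0$ and $\chi(g^k)=(-1)^k$. It is
immediate that $\chi$ is multiplicative, that $\chi(-1)=(-1)^{(q-1)/2}$, and that
\begin{equation}\label{eq:chi}
\chi(x)\chi(y)=\chi(y/x)\quad\text{for $x\ne0$},
\qquad\qquad \sum_{z\in\gf(q)}\chi(z)=0 .
\end{equation}

\subsection*{Sequences and their Polynomials}

We index a complex sequence $a=(a_k)$ of length $N$ by the integers modulo $N$.
It is \emph{binary} if its entries lie in $\{\pm1\}$ and \emph{quaternary} if
they lie in $\{\pm1,\pm i\}$. Its \emph{periodic autocorrelation} is
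\[
R_a(u)=\sum_{k=0}^{N-1}a_k\overline{a_{k+u}} .
\]
We call $a$ \emph{perfect} if $R_a(u)=0$ for $0<u<N$. Quaternary sequences $a,b$
of length $N$ form a \emph{Legendre pair} if $R_a(u)+R_b(u)=-2$ for $0<u<N$.

We identify $a$ with the element $A=\sum_{k=0}^{N-1}a_kX^k$ of
$\mathbb C[X]/(X^N-1)$, and likewise for other letters. The map
$A\mapsto A^*=\sum_k\overline{a_k}X^{-k}$ is a ring automorphism, and
$AA^*=\sum_uR_a(u)X^{-u}$. So, with $J=1+X+\dots+X^{N-1}$, quaternary sequences
$a,b$ form a Legendre pair exactly when
\begin{equation}\label{eq:LP}
AA^*+BB^*=2N+2-2J .
\end{equation}

\section{The First Construction}\label{sec:first}

\subsection*{Proof of Theorem~\ref{thm:1}}

Take $\varepsilon=1$ if $q\equiv3\pmod4$ and $\varepsilon=i$ if
$q\equiv1\pmod4$, so that $\varepsilon+\overline\varepsilon\chi(-1)=0$. Let
$\psi$ agree with $\chi$ except that $\psi(0)=\varepsilon$. For a primitive
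element $g$ of $\gf(q)$, put
\[
a_k=\psi(g^{2k}-1),\qquad b_k=\psi(g^{2k+1}-1).
\]
These sequences have period $N$, and all their entries are $\pm1$ apart from
$a_0=\varepsilon$.

Let $0<u<N$ and $s=g^{2u}$, a square different from $0$ and $1$. Then
\[
R_a(u)+R_b(u)=\sum_{x\in\gf(q)\setminus\{0\}}\psi(x-1)\,\overline{\psi(sx-1)} .
\]
The terms $x=1$ and $x=1/s$ add up to
$\big(\varepsilon+\overline\varepsilon\chi(-1)\big)\chi(s-1)=0$. By
\eqref{eq:chi}, every other term equals $\chi(z)$, where
\[
z=\frac{sx-1}{x-1}=s+\frac{s-1}{x-1}.
\]
The map $x\mapsto z$ is a bijection from $\gf(q)\setminus\{1\}$ to
$\gf(q)\setminus\{s\}$ that sends $0$ to $1$ and $1/s$ to $0$. These terms
therefore add up to $\sum_{z\notin\{0,1,s\}}\chi(z)=-\chi(1)-\chi(s)=-2$. \qed

\section{The Second Construction}\label{sec:second}

\subsection*{Proof of Theorem~\ref{thm:2}}

We combine two classical sequences, each having a single zero. Both propositions
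are proved in full below.

\begin{proposition}\label{prop:t}
For each prime power $q\equiv1\pmod4$, there is a perfect sequence $t$ of length
$q+1$ with $t_0=0$ and $t_k=\pm i^k$ for $0<k\le q$.
\end{proposition}

\begin{proposition}\label{prop:c}
For each odd prime $p$, there is a sequence $c$ of length $p$ with $c_0=0$,
$c_k=\pm1$ for $0<k<p$, and $R_c(u)=-1$ for $0<u<p$.
\end{proposition}

Let $p$ be as in Theorem~\ref{thm:2}, so that $q=2p-1\equiv1\pmod4$. Take $t$ of
length $2p$ and $c$ of length $p$ from the propositions. In
$\mathbb C[X]/(X^{2p}-1)$, let $T=\sum_{k=0}^{2p-1}t_kX^k$ and
$C=\sum_{k=0}^{p-1}c_kX^k$, write $P=1+X^p$ and $M=1-X^p$, and define
\begin{equation}\label{eq:AB}
A=\frac{1+i}{2}\,(P+MT),\qquad B=PC+M .
\end{equation}

We first check the alphabets. The sequence $PC$ consists of two copies of $c$,
and $M$ fills its two zeros with $1$ and $-1$, so $b$ is binary. The coefficient
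of $X^k$ in $P+MT$ is $t_k-t_{k+p}$ for $k\notin\{0,p\}$, and $1\pm t_p$ for
$k\in\{0,p\}$. Because $p$ is odd, in both cases one term is $\pm1$ and the other
is $\pm i$. Since $\frac{1+i}2(\pm1\pm i)\in\{\pm1,\pm i\}$, the sequence $a$ is
quaternary.

Now we check~\eqref{eq:LP}. Proposition~\ref{prop:t} says that $TT^*=q$.
Proposition~\ref{prop:c} says that $CC^*\equiv p-(1+X+\dots+X^{p-1})$ modulo
$X^p-1$, and multiplying by $P$ gives $PCC^*=pP-J$. We have $PP^*=2P$ and
$MM^*=2M$, while all cross terms vanish because $PM^*=MP^*=1-X^{2p}=0$. Hence
\begin{align*}
AA^*+BB^*&=(P+M\,TT^*)+(2P\,CC^*+2M)\\
&=(2p+1)P+(q+2)M-2J\\
&=4p+2-2J,
\end{align*}
since $q+2=2p+1$ and $P+M=2$. This is \eqref{eq:LP} with $N=2p$. \qed

\subsection*{Proof of Proposition~\ref{prop:t}}

Let $g$ be a primitive element of $\gf(q^2)$. Then $g^k\in\gf(q)$ exactly when
$q+1$ divides $k$, and $g^{q+1}$ is a primitive element of $\gf(q)$. For every
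integer $k$, write
\[
g^k=x_k+y_kg\quad\text{with }x_k,y_k\in\gf(q),
\qquad\text{and put}\qquad t_k=i^k\chi(y_k),
\]
where $\chi$ is the quadratic character of $\gf(q)$. Increasing $k$ by $q+1$
multiplies $y_k$ by the non-square $g^{q+1}$ and multiplies $i^k$ by $-1$, so $t$
has period $q+1$. Also $y_k=0$ exactly when $q+1$ divides $k$, so the entries of
$t$ are as claimed.

The ratios $z_k=x_k/y_k$ for $1\le k\le q$ are distinct, because $z_k=z_l$ implies
$g^{k-l}=y_k/y_l\in\gf(q)$. They therefore run through $\gf(q)$. Comparing
coefficients of $g$ in $g^{k+u}=x_kg^u+y_kg^{u+1}$ gives
$y_{k+u}=x_ky_u+y_ky_{u+1}$. For $0<u\le q$ we have $y_u\neq0$, so
by~\eqref{eq:chi}
\[
R_t(u)=i^{-u}\sum_{k=1}^{q}\chi(y_{k+u}/y_k)
      =i^{-u}\sum_{k=1}^{q}\chi(y_uz_k+y_{u+1})=0. \tag*{\qedsymbol}
\]

\subsection*{Proof of Proposition~\ref{prop:c}}

Put $c_k=\chi(k)$, where $\chi$ is now the quadratic character of $\gf(p)$. For
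$u\ne0$, the element $1+u/k$ takes each value other than $1$ once as $k$ runs
through the nonzero elements of $\gf(p)$. By~\eqref{eq:chi},
$R_c(u)=\sum_{k\ne0}\chi(1+u/k)=-\chi(1)=-1$. \qed

\begin{example}
Let $p=7$ and $q=13$, and take the primitive element $g$ of $\gf(13^2)$
satisfying $g^2=g-2$. Then $y_{k+2}=y_{k+1}-2y_k$, and
\[
(y_0,\dots,y_{13})=(0,1,1,12,10,12,5,7,10,9,2,10,6,12).
\]
Abbreviating $1,-1,-i$ to $+,-,j$, we have
$c=(0\,{+}\,{+}\,{-}\,{+}\,{-}\,{-})$, and \eqref{eq:AB} gives the Legendre pair
$(a,b)$ of length $14$ in the table below.
\[
\begin{array}{c|cccccccccccccc}
t&0&i&-&j&+&i&+&i&+&i&+&j&-&i\\ \hline
a&+&-&j&j&i&i&+&i&+&i&i&j&j&-\\
b&+&+&+&-&+&-&-&-&+&+&-&+&-&-
\end{array}
\]
\end{example}

\begin{remark*}
(i) Neither proposition is new. The sequence $c$ is the Legendre sequence. The
sequence $(\chi(y_k))$ is the first row of a negacyclic conference matrix, as
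constructed by Delsarte, Goethals, and Seidel~\cite{DGS}; it is also the
odd-perfect sequence of L\"uke and Schotten~\cite{LS}. For the corresponding
perfect sequences with zeros, see Lee~\cite{Lee} and Krengel~\cite{Kr}.

(ii) Splitting by $1\pm X^p$ is a standard device. Combining entries $p$ apart in
a negaperiodic sequence to obtain a quaternary one also has precedent; see
Armario and Flannery~\cite{AF}. The contribution here is the
formula~\eqref{eq:AB} and the resulting proof of Theorem~\ref{thm:2}.

(iii) The sequence $b$ is the one used in \cite{KW} and \cite{JP}, and is
credited in~\cite{JP} to Whiteman~\cite{Wh}. From~\eqref{eq:AB} we read off
$PA=(1+i)P$, which is the compression condition that Kotsireas and
Winterhof~\cite{KW} imposed in their computer search for a partner of~$b$.
\end{remark*}

\section{Open Cases}\label{sec:open}

Theorems~\ref{thm:1} and~\ref{thm:2}, together with the examples in
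\cite{KW,KKW} and the recent ones of Lebedev~\cite{Leb} and Verma~\cite{Ver},
leave Conjecture~\ref{conj} undecided for six lengths up to $100$ \cite{KLW}:
\[
70,\ 76,\ 88,\ 92,\ 94,\ 100 .
\]
The formula~\eqref{eq:AB} applies to any odd $p$ for which suitable sequences $t$
and $c$ exist, but it cannot reach $70$ or $94$. Indeed, setting $X=1$ in
$TT^*=2p-1$ expresses $2p-1$ as a sum of two squares, and neither $69$ nor $93$
has this form.

\begin{thebibliography}{99}

\bibitem{AF} J.~A. Armario and D.~L. Flannery.
Almost supplementary difference sets and quaternary sequences with optimal
autocorrelation. arXiv:1911.08828, 2019.

\bibitem{DGS} P.~Delsarte, J.~M. Goethals, and J.~J. Seidel.
Orthogonal matrices with zero diagonal~II.
\emph{Canad. J. Math.}, 23(5):816--832, 1971.

\bibitem{FGS} R.~J. Fletcher, M.~Gysin, and J.~Seberry.
Application of the discrete Fourier transform to the search for generalised
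Legendre pairs and Hadamard matrices.
\emph{Australas. J. Combin.}, 23:75--86, 2001.

\bibitem{GS} J.~M. Goethals and J.~J. Seidel.
Orthogonal matrices with zero diagonal.
\emph{Canad. J. Math.}, 19:1001--1010, 1967.

\bibitem{JP} J.~Jedwab and T.~Pender.
Two constructions of quaternary Legendre pairs of even length.
\emph{Combinatorial Theory}, 5(2):\#15, 2025. arXiv:2408.08472.

\bibitem{KKW} I.~S. Kotsireas, C.~Koutschan, and A.~Winterhof.
Quaternary Legendre pairs~II.
\emph{Discrete Math.}, 348, 2025. arXiv:2408.16318.

\bibitem{KLW} I.~S. Kotsireas, H.~Liu, and A.~Winterhof.
$k$-ary Legendre pairs. arXiv:2611.31067, 2026.

\bibitem{KW} I.~S. Kotsireas and A.~Winterhof.
Quaternary Legendre pairs. In \emph{New Advances in Designs, Codes and
Cryptography}, Fields Inst. Commun.~86, pages 289--304. Springer, 2024.

\bibitem{Kr} E.~I. Krengel.
Almost-perfect and odd-perfect ternary sequences. In \emph{Sequences and Their
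Applications -- SETA 2004}, Lecture Notes in Comput. Sci.~3486. Springer, 2005.

\bibitem{Leb} N.~Lebedev.
Quaternary Legendre pairs of lengths 42, 46, 52, 58, 66, 72, and 80.
arXiv:2609.04589, 2026.

\bibitem{Lee} C.~E. Lee.
Perfect $q$-ary sequences from multiplicative characters over $\gf(p)$.
\emph{Electron. Lett.}, 28, 1992.

\bibitem{LS} H.~D. L\"uke and H.~D. Schotten.
Odd-perfect, almost binary correlation sequences.
\emph{IEEE Trans. Aerosp. Electron. Syst.}, 31:495--498, 1995.

\bibitem{Sz} G.~Szekeres.
Tournaments and Hadamard matrices.
\emph{Enseign. Math. (2)}, 15:269--278, 1969.

\bibitem{Ver} H.~Verma.
A quaternary Legendre pair of length 64. arXiv:2609.25573, 2026.

\bibitem{Wh} A.~L. Whiteman.
Hadamard matrices of order $4(2p+1)$.
\emph{J. Number Theory}, 8(1):1--11, 1976.

\end{thebibliography}

\end{document}
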